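\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bb}{\bar\beta}
\newcommand{\lit}{\lambda_{\mathrm{IT}}}
\newcommand{\lamp}{\lambda_{\mathrm{AMP}}}
\newcommand{\logp}{\lambda_{\mathrm{OGP}}}

\begin{document}
\title{The sharp threshold for the overlap gap property in principal submatrix recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an $N\times N$ symmetric Gaussian matrix in which the entries of an unknown
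$\rho N\times\rho N$ principal submatrix have mean $\lambda/N$. Gamarnik, Jagannath and Sen showed
that for small $\rho$ the likelihood landscape has the Overlap Gap Property (OGP) from the
information theoretic threshold up to $\lambda\approx\rho^{-0.586}$, and asked whether this
persists up to $\lambda\approx1/\rho$. We determine the whole range. Up to factors $1+o(1)$ as
$\rho\to0$, the OGP holds if and only if
\[
2\sqrt{\frac{\log(1/\rho)}{\rho}}<\lambda<\frac{1}{2e\,\rho^{3/2}\sqrt{\log(1/\rho)}},
\]
and above this range the constrained maximum likelihood is a unimodal function of the overlap. The
geometric mean of the two endpoints is exactly the threshold $1/(\sqrt e\rho)$ of approximate
message passing. We also find the sharp threshold for a free energy well at every temperature, and
deduce exponential exit times for local Markov chains. The proofs rest on a log-concavity property
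of the Parisi PDE.
\end{abstract}
\maketitle

\section{Introduction}
Let $W$ be an $N\times N$ GOE matrix: it is symmetric, with independent entries
$W_{ij}\sim\mathcal N(0,1/N)$ for $i<j$ and $W_{ii}\sim\mathcal N(0,2/N)$. Fix $\lambda>0$ and
$\rho\in(0,1/2)$, write $[a]$ for the integer nearest to $a$, and let $\Sigma_N$ be the set of
vectors in $\{0,1\}^N$ with exactly $[N\rho]$ ones. In principal submatrix recovery one observes
\begin{equation}\label{eq:model}
A=\frac{\lambda}{N}vv^T+W
\end{equation}
and tries to estimate $v\in\Sigma_N$. We first send $N\to\infty$ and then take $\rho$ small.
Throughout, we write
\[
L=\log\frac1\rho,\qquad \lit=2\sqrt{\frac L\rho},\qquad \lamp=\frac1{\sqrt e\,\rho}.
\]

In the sparse limit, $\lit$ is the information theoretic threshold for recovering a constant
fraction of the support, and $\lamp$ is the threshold of approximate message passing (AMP); see
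\cite{LKZ,HWX,BMR}. Recovery between the two is believed to be computationally hard. Gamarnik,
Jagannath and Sen \cite{GJS} looked for a geometric explanation in the likelihood $x\mapsto(x,Ax)$.
They proved that it has the Overlap Gap Property when $(1+\eta)\lit<\lambda<\rho^{-\alpha}$, for
any $\eta>0$ and $\alpha<2-\sqrt2$, and left the rest of the range $\lambda\ll1/\rho$ as an open
problem. This leads to three questions.
\begin{enumerate}
\item Does the OGP hold in the entire conjectured hard phase?
\item At which value of $\lambda$ does it disappear?
\item At which temperatures does the barrier affect the Gibbs measure?
\end{enumerate}
We answer all three. The OGP covers the hard phase and extends far beyond it, up to
\begin{equation}\label{eq:logp}
\logp=\frac{1}{2e\,\rho^{3/2}\sqrt L},
\end{equation}
and below this value there is a barrier at every temperature.

\subsection{Results}
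Let $H_N(x)=(x,Wx)$, so that $(x,Ax)=H_N(x)+\lambda(x,v)^2/N$. The \emph{overlap} of $x$ is
$(x,v)/N$; a random guess has overlap close to $\rho^2$. For $q\in[0,\rho]$ let
$\Sigma_N(q)=\{x\in\Sigma_N:(x,v)=[Nq]\}$, and for $\beta\in(0,\infty)$ put
\[
F_\beta(q)=\lim_{N\to\infty}\frac1{\beta N}\log\sum_{x\in\Sigma_N(q)}e^{\beta H_N(x)},
\qquad
F_\infty(q)=\lim_{N\to\infty}\frac1N\max_{x\in\Sigma_N(q)}H_N(x).
\]
These limits exist almost surely and in mean, and are deterministic \cite{GJS}. Clearly
$0\le F_\beta-F_\infty\le(\log2)/\beta$. The \emph{constrained free energy} and the
\emph{constrained energy} of \eqref{eq:model} are
\[
E_\beta(q)=\lambda q^2+F_\beta(q),\qquad E(q)=E_\infty(q).
\]

\begin{defn}[\cite{GJS}]\label{def:ogp}
The model has the \emph{$\varepsilon$-OGP} if there are points
$q_1<\rho^2<q_2<q_3<\rho^{1+\varepsilon}$ with
\begin{enumerate}
\item[(i)] $\max\{E(q_1),E(q_3)\}<E(q_2)$, and
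\item[(ii)] $\sup_{(q_1,\varepsilon\rho]}E<\sup_{[\varepsilon\rho,\rho]}E$.
\end{enumerate}
\end{defn}

Thus $E$ has a local maximum at an uninformative overlap, while its global maximum is at an
informative one. We call a continuous function on $(0,\rho)$ \emph{unimodal with mode}
$q_*\in(0,\rho]$ if it is strictly increasing on $(0,q_*)$ and strictly decreasing on
$(q_*,\rho)$. The superlevel sets of such a function are intervals, so they have no gap anywhere.
Our main result is the following.

\begin{thm}\label{thm:main}
For all $\varepsilon,\eta\in(0,1)$ there is $\rho_0>0$ such that the following hold for
$\rho<\rho_0$.
\begin{enumerate}
\item If $(1+\eta)\lit\le\lambda\le(1-\eta)\logp$, the model has the $\varepsilon$-OGP.
\item If $\lambda\ge(1+\eta)\logp$, it does not, and $E$ is unimodal.
\item If $\lambda\le(1-\eta)\lit$, the model does not have the $\varepsilon$-OGP.
\end{enumerate}
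\end{thm}

The threshold \eqref{eq:logp} comes from an estimate on the slope of $F_\beta$ which is uniform in
the temperature. Set
\[
\beta_c=\sqrt{L/\rho},\qquad \bb=\min\{\beta,\beta_c\}.
\]

\begin{thm}\label{thm:slope}
For every $\theta\in(0,1)$ there are $\delta\in(0,1/4]$ and $\rho_0>0$ such that for all
$\rho<\rho_0$, $\beta\in(0,\infty]$ and $1\le t<t'\le\delta/\rho$,
\[
(1-\theta)\frac{\rho^2}{\bb}\int_t^{t'}\log s\,ds\le F_\beta(t\rho^2)-F_\beta(t'\rho^2)
\le(1+\theta)\frac{\rho^2}{\bb}\int_t^{t'}\log s\,ds .
\]
\end{thm}

In other words, $E_\beta$ has slope about $(\kappa t-\log t)/\bb$ at overlap $t\rho^2$, where
\begin{equation}\label{eq:kappa}
\kappa=2\bb\lambda\rho^2 .
\end{equation}
This expression takes negative values exactly when $\kappa<1/e$. In that case the equation
$\log t=\kappa t$ has two roots, $1<t_-<e<t_+$.

We turn to the consequences for Markov chains. For $\beta<\infty$ let
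$\pi_\beta(x)\propto e^{\beta(x,Ax)}$ on $\Sigma_N$. We call a Markov chain \emph{local} if it has
$\pi_\beta$ as a stationary law and each step changes at most two coordinates. Reversibility is
not required.

\begin{thm}\label{thm:wells}
For every $\eta\in(0,1)$ there are $\delta\in(0,1/4]$ and $\rho_0>0$ such that the following hold
for all $\rho<\rho_0$, $\lambda>0$ and $\beta\in(0,\infty]$.
\begin{enumerate}
\item Suppose that $\kappa\le(1-\eta)/e$, and put
\[
\tau=\min\{t_+,\delta/\rho\},\qquad
\Delta=\frac{\rho^2}{\bb}\int_{t_-}^{\tau}(\log s-\kappa s)\,ds>0 .
\]
Then $|E_\beta(t_-\rho^2)-E_\beta(\tau\rho^2)-\Delta|\le\eta\Delta/2$. If $\beta<\infty$, let
$\cI=\{x\in\Sigma_N:(x,v)\le[N\tau\rho^2]\}$. There is $c>0$ such that, with probability
$1-O(e^{-cN})$ over $W$, every local chain started from $\pi_\beta(\,\cdot\mid\cI)$ satisfies
\[
\prob(\text{the chain leaves $\cI$ within $T$ steps})\le Te^{-(1-\eta)\beta\Delta N}
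\qquad\text{for all }T\ge1 .
\]
\item Suppose that $\kappa\ge(1+\eta)/e$. Then $E_\beta$ is unimodal, with mode at least
$\rho-e^{-\kappa/\sqrt\rho}$.
\end{enumerate}
\end{thm}

Since $\bb\le\beta_c$, the first case applies at \emph{every} temperature when
$\lambda\le(1-\eta)\logp$.

The three thresholds satisfy the exact relation
\begin{equation}\label{eq:geom}
\lit\,\logp=\lamp^2,
\end{equation}
and \eqref{eq:kappa} explains why. The posterior under the uniform prior is $\pi_\beta$ with
$\beta=\lambda/2$. If the inverse temperature did not saturate, we would have
$\kappa=\lambda^2\rho^2$, and the well would vanish at $\lamp$. But it saturates at
$\beta_c=\lit/2$, so that $\kappa=\lit\lambda\rho^2$ for all $\lambda\ge\lit$. The posterior
therefore keeps its well until $\lambda=\lamp^2/\lit$.

As in \cite{GJS,BWZ}, the chain in Theorem~\ref{thm:wells} starts from the Gibbs measure
restricted to the well. We prove nothing about a uniformly random start, and we do not claim that
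local chains are fast when $E_\beta$ is unimodal.

\subsection{Comparison with existing results}
For $\rho$ fixed, the best earlier result that we know is the theorem of \cite{GJS} quoted above.
It holds for some $\varepsilon>0$, its Markov chain corollary requires $\beta$ to be large, and it
has no converse. Theorem~\ref{thm:main} raises the exponent from $2-\sqrt2$ to $3/2$ and gives the
optimal logarithm and constant. Since a spectral method succeeds once $\lambda>(1+\eta)/\rho$
\cite[Lemma 1.6]{GJS}, the theorem also shows that this form of the OGP does not locate the
computational threshold.

More was known for submatrices of size $k=o(N)$. Ben Arous, Wein and Zadik \cite{BWZ} established
free energy wells and the OGP in the conjectured hard regime. The closest work to ours is that of
Chen, Sheehan and Zadik \cite{CSZ}. They found the threshold for low temperature MCMC in sparse
matrix and tensor PCA up to powers of $\log N$. In our normalization, and for $k\ge\sqrt N$, it is
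$(N/k)^{3/2}$. The exponent $3/2$ in that regime is theirs, as is the observation that the OGP can
survive in the easy phase. They also noticed \eqref{eq:geom} up to powers of $\log N$, and named it
the geometric rule. Results that lose powers of $\log N$ give no information at fixed $\rho$, and
our results do not apply to $k=N^a$ with $a<1$, so neither contains the other. What is new here is
the linear regime, the sharp constants, the converse, and the dependence on temperature.

The value $\beta_c$ is the static transition predicted with the replica method by Erba, Krzakala,
P\'erez and Zdeborov\'a \cite{EKPZ} for the model without a signal. Antenucci, Franz, Urbani and
Zdeborov\'a \cite{AFUZ} argued, also non-rigorously, that glassy states hinder sampling beyond the
AMP threshold. Evidence that $\lamp$ is the true computational threshold comes from low degree
polynomials \cite{SW,FJSW}. Tsirkas, Wang and Zadik \cite{TWZ} relate such bounds to the annealed
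Franz--Parisi potential, and point out that the quenched potential behaves differently. The
replacement of $\beta$ by $\bb$ in Theorem~\ref{thm:slope} quantifies this difference in the
present model.

\subsection{Technical contributions}
When $\lambda$ is of order $\logp$, the barrier has height of order $\rho^{5/2}/\sqrt L$, whereas
the energy is of order $\rho^{3/2}\sqrt L$. The usual first and second moment estimates for the
energy are too coarse to see it. We start instead from the Parisi formula of \cite{GJS}, which
expresses the slope of $F_\beta$ as a difference of two quantiles of the function
$\partial_xu(0,\cdot)$, where $u$ solves the Parisi PDE. This formula is the only result of
\cite{GJS} that we use. In particular, we need neither an optimizer nor its first order conditions.

Two observations drive the proof. First, $\partial_xu(0,\cdot)$ is log-concave for every order
parameter, so its quantile at level $\rho^a$ is a concave function of $a$. Second, if the order
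parameter is nearly optimal, this concave function lies almost above an explicit line and almost
touches it at $a=1$. Concavity then fixes its slope. In this way, estimates that are accurate only
to factors $\rho^{o(1)}$ determine the effect of multiplying the overlap by a constant.

The first observation is an application of Pr\'ekopa's theorem \cite{Pre}, in the spirit of
Brascamp and Lieb \cite{BL}. The lower bounds behind the second can be viewed as simple choices of
control in the representation of Auffinger and Chen \cite{AC}, though we prove them directly.

\subsection*{Outline}
Sections~\ref{sec:ogp} and~\ref{sec:wells} deduce Theorems~\ref{thm:main} and~\ref{thm:wells} from
Theorem~\ref{thm:slope} and some coarse estimates on $F_\beta$. Section~\ref{sec:var} recalls the
variational formula and proves the coarse estimates. Theorem~\ref{thm:slope} is proved in
Section~\ref{sec:rigid}. The properties of the Parisi PDE, including log-concavity, are established
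in Appendix~\ref{app:pde}. The letter $C$ denotes universal constants.

\section{Proof of the overlap gap property and its converse}\label{sec:ogp}
Besides Theorem~\ref{thm:slope}, we need the following estimates, whose proof we postpone to
Section~\ref{sec:var}.

\begin{prop}\label{prop:coarse}
For $\rho$ below a universal constant and all $\beta\in(0,\infty]$:
\begin{enumerate}
\item[(a)] $F_\beta$ is concave on $(0,\rho)$ and nondecreasing on $(0,\rho^2]$.
\item[(b)] For $\rho^2\le q<q'<\rho$,
\[
F_\beta(q)-F_\beta(q')\le\frac{16\sqrt L}{\bb}\,(q'-q)\log\frac1{\rho-q'} .
\]
\item[(c)] For $0<r\le\rho/2$, the function
$q\mapsto F_\beta(q)+q^2/\big(200\bb r\log(1/r)\big)$ is concave on $[\rho-r,\rho)$.
\item[(d)] $F_\infty(\rho^2)\ge\lit\rho^2-C\rho^{3/2}$.
\end{enumerate}
\end{prop}

Condition (ii) of Definition~\ref{def:ogp} is governed by a first moment bound.

\begin{lem}\label{lem:first}
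For $z\in(0,1]$ we have $F_\infty(z\rho)\le\lit\rho^2(1-z^2)+5\rho^{3/2}$.
\end{lem}

\begin{proof}
The expected maximum of $n$ centered Gaussians of variance at most $\sigma^2$ is at most
$\sigma\sqrt{2\log n}$, and $\E H_N(x)H_N(y)=2(x,y)^2/N$. For $x\in\Sigma_N(z\rho)$ let
$\hat x=(x_iv_i)_{i\le N}$. There are at most $2^{[N\rho]}$ possible vectors $\hat x$, and
$H_N(\hat x)$ has variance at most $2N\rho^2+O(1)$. Hence
$\E\max_xH_N(\hat x)\le2N\rho^{3/2}+o(N)$.

The difference $H_N(x)-H_N(\hat x)$ has variance $2N\rho^2(1-z^2)+O(1)$. From
$\binom Nj\le(eN/j)^j$ and $y\log(e/y)\le1$ we get
$\log|\Sigma_N(z\rho)|\le N\rho\big((1-z)L+2\big)+o(N)$. Therefore
\[
F_\infty(z\rho)\le2\rho^{3/2}+2\rho^{3/2}\sqrt{(1-z^2)\big((1-z)L+2\big)}
\le2\rho^{3/2}\sqrt L\,(1-z^2)+5\rho^{3/2},
\]
where we used $1-z\le1-z^2$. Finally, $\lit\rho^2=2\rho^{3/2}\sqrt L$.
\end{proof}

Adding $\lambda q^2$ in Theorem~\ref{thm:slope} gives, for $1\le t<t'\le\delta/\rho$,
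\begin{equation}\label{eq:increment}
\Big|\frac{\bb}{\rho^2}\big(E_\beta(t'\rho^2)-E_\beta(t\rho^2)\big)
-\int_t^{t'}(\kappa s-\log s)\,ds\Big|\le\theta\int_t^{t'}\log s\,ds .
\end{equation}
We first use this to show that there is no barrier when $\kappa>1/e$.

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:wells}]
Take $\theta=\eta/2$ in \eqref{eq:increment}. Since $\log s\le s/e$, we have
$\kappa s>(1+\theta)\log s$ for all $s\ge1$. Thus $E_\beta$ is strictly increasing on
$[\rho^2,\delta\rho]$. By Proposition~\ref{prop:coarse}(a), it is continuous on $(0,\rho)$ and
strictly increasing on $(0,\rho^2]$.

Let $r=e^{-\kappa/\sqrt\rho}$, which is at most $\rho/2$ for small $\rho$. For
$\delta\rho\le q<q'\le\rho-r$, Proposition~\ref{prop:coarse}(b) gives
\[
\frac{E_\beta(q')-E_\beta(q)}{q'-q}\ge2\lambda\delta\rho-\frac{16\kappa\sqrt L}{\bb\sqrt\rho}
=\frac{\kappa}{\bb\rho}\big(\delta-16\sqrt{\rho L}\big),
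\]
which is positive for small $\rho$. Moreover,
\[
200\lambda\bb\,r\log\frac1r=100\,\kappa^2\rho^{-5/2}e^{-\kappa/\sqrt\rho}<1
\]
for small $\rho$, uniformly in $\kappa\ge1/e$. By Proposition~\ref{prop:coarse}(c), $E_\beta$ is
then strictly concave on $[\rho-r,\rho)$. As it is strictly increasing on $(0,\rho-r]$, it is
unimodal with mode at least $\rho-r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $\beta=\infty$, so $\kappa=\lambda/(e\logp)$. We take $\rho$ small in terms of $\varepsilon$
and $\eta$.

For part 1, apply \eqref{eq:increment} with $\theta=\eta/2$. The function
$\kappa s-(1+\theta)\log s$ is positive near $s=1$. Since $\kappa e\le1-\eta$, the function
$\kappa s-(1-\theta)\log s$ is negative near $s=e$. So $E$ is strictly increasing just to the right
of $\rho^2$ and strictly decreasing just to the left of $e\rho^2$. Its maximum over
$[\rho^2,e\rho^2]$ is attained at an interior point $q_2$ and exceeds the values at both endpoints.
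Take $q_1=\rho^2/2$ and $q_3=e\rho^2<\rho^{1+\varepsilon}$. Then $E(q_1)<E(\rho^2)$ by
Proposition~\ref{prop:coarse}(a), and (i) follows.

For (ii), note that $E(\rho)=\lambda\rho^2$, because $\Sigma_N(\rho)=\{v\}$. By
Lemma~\ref{lem:first},
\begin{equation}\label{eq:macro}
E(z\rho)\le\lambda\rho^2z^2+\lit\rho^2(1-z^2)+5\rho^{3/2}.
\end{equation}
For $z\le\varepsilon$ and $\lambda\ge(1+\eta)\lit$, the right side is at most
$E(\rho)-2\eta(1-\varepsilon^2)\rho^{3/2}\sqrt L+5\rho^{3/2}$. This proves (ii) once $L$ is large.

For part 2, the second part of Theorem~\ref{thm:wells} shows that $E$ is unimodal with mode at
least $\rho/2>\rho^{1+\varepsilon}$. Hence $E(q_3)>E(q_2)$ for every admissible choice of points,
and (i) fails.

For part 3, \eqref{eq:macro} gives
\[
\sup_{[\varepsilon\rho,\rho]}E\le\lit\rho^2-2\eta\varepsilon^2\rho^{3/2}\sqrt L+5\rho^{3/2}.
\]
By Proposition~\ref{prop:coarse}(d), this is less than $E(\rho^2)$ once $L$ is large. Since
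$\rho^2\in(q_1,\varepsilon\rho]$ for every admissible $q_1$, (ii) fails.
\end{proof}

\section{From the slope of the free energy to free energy wells}\label{sec:wells}
We now compute the depth of the well. The passage from the depth to an exit time is the standard
bottleneck argument, used in this context in \cite{BGJ,GJS,BWZ}.

\begin{proof}[Proof of part 1 of Theorem~\ref{thm:wells}]
Let $\delta$ be given by Theorem~\ref{thm:slope} with $\theta=\eta^2/16$, and take
$\rho\le\delta/16$, so that $\tau>e$. The function $\phi(s)=\log s-\kappa s$ is concave and
nonnegative on $[t_-,\tau]$. If $\tau\ge16$, then $\kappa\tau\le\log\tau$ gives
$\phi(\tau/2)\ge\frac12\log\tau-\log2\ge\frac14\log\tau$. If $\tau<16$, then
$\phi(e)\ge\eta\ge\frac\eta4\log\tau$. In both cases concavity yields
\[
\int_{t_-}^\tau\phi(s)\,ds\ge\frac{\tau-t_-}{2}\max_{[t_-,\tau]}\phi
\ge\frac\eta8\int_{t_-}^\tau\log s\,ds .
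\]
Together with \eqref{eq:increment}, this shows that
$|E_\beta(t_-\rho^2)-E_\beta(\tau\rho^2)-\Delta|\le\eta\Delta/2$.

Now let $\beta<\infty$ and $\cZ_N(q)=\sum_{x\in\Sigma_N(q)}e^{\beta(x,Ax)}$. As a function of the
standardized entries of $W$, $\log\cZ_N(q)$ is $O(\sqrt N)$-Lipschitz, and
$\E\log\cZ_N(q)=\beta NE_\beta(q)+o(N)$. By Gaussian concentration, with probability
$1-O(e^{-cN})$,
\begin{equation}\label{eq:bottleneck}
\frac{\pi_\beta(\Sigma_N(\tau\rho^2))}{\pi_\beta(\cI)}
\le\frac{\cZ_N(\tau\rho^2)}{\cZ_N(t_-\rho^2)}\le e^{-(1-\eta)\beta\Delta N}.
\end{equation}
A step of a local chain changes $(x,v)$ by at most one. To leave $\cI$ within $T$ steps, the chain
must therefore be in $\Sigma_N(\tau\rho^2)$ at one of the times $0,\dots,T-1$. Its initial law is
at most $\pi_\beta/\pi_\beta(\cI)$ pointwise, and by stationarity so is its law at every later
time. A union bound and \eqref{eq:bottleneck} finish the proof.
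\end{proof}

\section{Variational formula for the constrained free energy}\label{sec:var}
In this section and the next, $\beta<\infty$. Theorem~\ref{thm:slope} and
Proposition~\ref{prop:coarse} for $\beta=\infty$ follow by letting $\beta\to\infty$, because
$F_\beta\to F_\infty$ and $\bb=\beta_c$ for all large $\beta$.

Let $\cM$ be the set of right-continuous nondecreasing functions $m:[0,\rho)\to[0,\beta]$ taking
finitely many values. For $m\in\cM$ let $u=u_m$ solve the Parisi PDE
\begin{equation}\label{eq:pde}
\partial_tu+2\big(\partial_x^2u+m(t)(\partial_xu)^2\big)=0,\qquad
u(\rho,x)=f(x):=\frac1\beta\log(1+e^{\beta x}).
\end{equation}
Explicitly, if $m\equiv c$ on $[s,t)$ and $Z$ denotes a standard Gaussian variable, then
\begin{equation}\label{eq:CH}
u(s,x)=\frac1c\log\E\exp\big(c\,u(t,x+2\sqrt{t-s}\,Z)\big).
\end{equation}
For $c=0$ the right side is read as $\E u(t,x+2\sqrt{t-s}\,Z)$.

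\begin{thm}[Gamarnik, Jagannath and Sen]\label{thm:parisi}
For $q\in(0,\rho)$,
\[
F_\beta(q)=\inf_{m\in\cM,\ \Lambda\in\R^2}\Big\{\rho u_m(0,\Lambda_1)+(1-\rho)u_m(0,\Lambda_2)
-\Lambda_1q-\Lambda_2(\rho-q)-2\int_0^\rho tm(t)\,dt\Big\}.
\]
\end{thm}

This is \cite[Proposition 4.1]{GJS}, in the form \cite[(6.1)]{GJS} in which it is
proved.\footnote{The statement of Proposition 4.1 there carries an additive constant
$(\log2)/\beta$ that is absent from (6.1). Such a constant would not affect our results, which
concern differences in $q$ or the limit $\beta\to\infty$.} There $m(t)=\beta\mu([0,t])$ for a
probability measure $\mu$ on $[0,\rho]$. The functional is weak-$*$ continuous in $\mu$, so it is
enough to consider finitely supported measures.

The next lemma is proved in Appendix~\ref{app:pde}. Write $M(t)=\int_t^\rho m(s)\,ds$.

\begin{lem}\label{lem:pde}
For every $m\in\cM$:
\begin{enumerate}
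\item[(i)] $u(0,\cdot)$ is smooth, $\partial_x^2u(0,\cdot)>0$, and $\partial_xu(0,\cdot)$ maps $\R$
onto $(0,1)$. For all $y$,
\[
\partial_xu(0,-2M(0)+y)+\partial_xu(0,-2M(0)-y)=1 .
\]
\item[(ii)] $\partial_xu(0,\cdot)$ is log-concave.
\item[(iii)] For $t\in[0,\rho]$ we have $u(0,x)\ge\E\big(x+2M(t)+2\sqrt t\,Z\big)_+$. Also
\[
\E f(x+2\sqrt\rho\,Z)\le u(0,x)\le\E f\big(x+2M(0)+2\sqrt\rho\,Z\big).
\]
\end{enumerate}
\end{lem}

\subsection{The quantile function}
Fix $m\in\cM$, and put $c_m=\frac2\rho\int_0^\rho tm(t)\,dt$. For $z\in\R$, $p\in(0,1)$ and
$s\in[0,1]$ define
\begin{align*}
g(z)&=u(0,z-c_m), & G(p)&=\min_{z\in\R}\{g(z)-pz\},\\
Q(p)&=-(g')^{-1}(p), & K(s)&=2M(s\rho)-c_m .
\end{align*}
Then $G(p)=g(-Q(p))+pQ(p)$ and $G'=Q$, and $Q$ is decreasing. Minimizing over $\Lambda$ in
Theorem~\ref{thm:parisi} gives
\begin{equation}\label{eq:legendre}
F_\beta(q)=\inf_{m\in\cM}\cP_m(q),\qquad \cP_m(q)=\rho G(p_1)+(1-\rho)G(p_2),
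\end{equation}
where, here and below, $p_1=q/\rho$ and $p_2=(\rho-q)/(1-\rho)$. Note that
$\rho p_1+(1-\rho)p_2=\rho$, and
\begin{equation}\label{eq:deriv}
\cP_m'(q)=Q(p_1)-Q(p_2),\qquad \cP_m''(q)=\frac{Q'(p_1)}{\rho}+\frac{Q'(p_2)}{1-\rho}\le Q'(p_2)<0 .
\end{equation}

By Lemma~\ref{lem:pde}(i), $Q(1/2)=K(0)$ and $Q(p)+Q(1-p)=2K(0)$. The inverse of an increasing
concave function is convex, so Lemma~\ref{lem:pde}(ii) says that
\begin{equation}\label{eq:concave}
R(y):=Q(e^{-y})\quad\text{is concave on }(0,\infty).
\end{equation}
Since $m$ is nonnegative and nondecreasing, $K$ is nonincreasing and concave. By Fubini's theorem
and Jensen's inequality,
\begin{equation}\label{eq:K}
\int_0^1K(s)\,ds=0,\qquad K(0)\ge K(1/2)\ge0 .
\end{equation}
Finally, let $\omega=\sqrt\rho+1/\beta$. For $L\ge1$ we have $\omega\le2\sqrt L/\bb$.

\begin{lem}\label{lem:Q}
We have $G(p)\ge pK(0)\ge0$ for all $p\in(0,1)$. For $0<p\le r\le1/2$ and $s\in[0,1]$,
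\begin{gather}
pQ(p)\le G(p)\le p\,(Q(p)+2\omega),\label{eq:GQ}\\
Q(p)\le K(0)+4\omega\log(1/p),\label{eq:Qup}\\
Q(p)\ge K(s)+2\sqrt{2s\rho\log(1/p)}-C\omega,\label{eq:Qlow1}\\
Q(p)\ge K(1)+2\sqrt{2\rho\log(1/r)}+\beta^{-1}\log(r/p)-C\omega.\label{eq:Qlow2}
\end{gather}
\end{lem}

\begin{proof}
Lemma~\ref{lem:pde}(iii) with $t=0$ gives $g(z)\ge(z+K(0))_+\ge p(z+K(0))$. This is the first
claim.

Let $z_0=-K(0)$. Then $g'(z_0)=1/2$ and $g(z_0)\le\E f(2\sqrt\rho Z)\le\omega$. By
Lemma~\ref{lem:pde}(iii), $g$ vanishes at $-\infty$. So $g$ is the convolution of $g'$ with the
indicator of a half-line, and it is log-concave by Pr\'ekopa's theorem. Thus $g/g'$ is
nondecreasing, and
\[
0\le g\le2\omega g'\quad\text{on }(-\infty,z_0].
\]
Evaluating this at $z=-Q(p)\le z_0$ gives \eqref{eq:GQ}. Integrating it gives
$g(z')\le\omega e^{-(z_0-z')/(2\omega)}$ for $z'\le z_0$. If $z+\omega\le z_0$, then by convexity
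\[
p\omega\le g(z+\omega)\le\omega e^{-(z_0-z-\omega)/(2\omega)} .
\]
In all cases, then, $Q(p)-K(0)=z_0-z\le\omega+2\omega\log(1/p)$, which implies \eqref{eq:Qup}.

Define $\zeta(r)$ by $\prob(Z>\zeta(r))=r$. The standard Gaussian tail estimate gives
$\zeta(r)\ge\sqrt{2\log(1/r)}-C$ for $r\le1/2$. Restricting the first bound of
Lemma~\ref{lem:pde}(iii), at $t=s\rho$, to the event $\{Z>\zeta(p)\}$, we obtain
\[
g(z)\ge p\big(z+K(s)+2\sqrt{s\rho}\,\zeta(p)\big)\quad\text{for all }z .
\]
This bounds $G(p)$ from below, and \eqref{eq:Qlow1} follows from \eqref{eq:GQ}.

For \eqref{eq:Qlow2}, recall that $f(y)=\max_{\alpha\in[0,1]}\{\alpha y+h(\alpha)/\beta\}$, where
$h$ is the binary entropy, and that $h(\alpha)\ge\alpha\log(1/\alpha)$. Choose
$\alpha=(p/r)\mathbf 1_{\{Z>\zeta(r)\}}$ in the bound $g(z)\ge\E f(z+K(1)+2\sqrt\rho Z)$. This gives
\[
g(z)\ge p\big(z+K(1)+2\sqrt\rho\,\zeta(r)+\beta^{-1}\log(r/p)\big),
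\]
and we conclude as before.
\end{proof}

We also need one upper bound on the infimum. Let $b=\bb/\beta_c\in(0,1]$, so that
$\bb^2\rho=b^2L$, and consider $m\equiv\bb$. Since $\bb\le\beta$, we have
$e^{\bb f(x)}\le1+e^{\bb x}$. By \eqref{eq:CH},
$g(z)\le\bb^{-1}\log(1+e^{\bb(z+\bb\rho)})$, and hence $G(p)\le h(p)/\bb+p\bb\rho$. Using the
concavity of $h$ and $h(\rho)\le\rho(L+1)$, we find that for all $q\in(0,\rho)$,
\begin{equation}\label{eq:trial}
F_\beta(q)\le\frac{h(\rho)}{\bb}+\bb\rho^2<P_*:=\frac{\rho L}{\bb}\Big(1+b^2+\frac2L\Big).
\end{equation}
The infimum in \eqref{eq:legendre} may therefore be restricted to those $m$ with
$\cP_m(q)\le P_*$.

\subsection{Proof of Proposition~\ref{prop:coarse}}
We use repeatedly that concavity, and bounds on increments which hold uniformly over a family of
functions, pass to the infimum of the family.

(a) By \eqref{eq:deriv}, each $\cP_m$ is concave. For $q\le\rho^2$ we have $p_1\le p_2$, so
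$\cP_m'(q)\ge0$.

(b) Both $p_2$ and $1-p_1$ are at least $\rho-q$, and $p_2\le1/2$. By \eqref{eq:Qup},
$Q(p_2)-K(0)\le4\omega\log\frac1{\rho-q}$. The same bound holds for
$K(0)-Q(p_1)=Q(1-p_1)-K(0)$: this quantity is nonpositive if $p_1\le1/2$, and otherwise
\eqref{eq:Qup} applies. Thus $-\cP_m'(q)\le8\omega\log\frac1{\rho-q}$, and we recall that
$\omega\le2\sqrt L/\bb$.

(c) By Lemma~\ref{lem:Q}, $\cP_m(q)\ge\rho K(0)$. In view of \eqref{eq:trial}, we may restrict the
infimum, for all $q$ at once, to those $m$ with $K(0)\le3L/\bb$. We claim that for such $m$,
\begin{equation}\label{eq:Rprime}
R'(y)\ge\frac1{49\bb y}\qquad\text{for }y\ge L .
\end{equation}
If $\beta\le\beta_c$, then \eqref{eq:Qlow2} with $r=1/2$ shows that
$\liminf_{y\to\infty}R(y)/y\ge1/\beta$. By \eqref{eq:concave}, $R'\ge1/\beta$ everywhere. If
$\beta>\beta_c$, then $\omega\le2\sqrt\rho$ and $K(0)\le3\sqrt{\rho L}$, so \eqref{eq:Qup} gives
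$R(y)\le11\sqrt\rho\,y$. On the other hand, \eqref{eq:Qlow1} with $s=1/2$ and \eqref{eq:K} give
$R(49y^2)\ge14\sqrt\rho\,y-C\sqrt\rho\ge12\sqrt\rho\,y$ when $L$ is large. By \eqref{eq:concave},
$R'(y)\ge\sqrt\rho/(49y)\ge1/(49\beta_cy)$. This proves \eqref{eq:Rprime}.

Now let $q\in[\rho-r,\rho)$, so that $p_2\le2r\le\rho$. Since $R'(\log(1/p))=-pQ'(p)$,
\eqref{eq:deriv} and \eqref{eq:Rprime} yield
\[
-\cP_m''(q)\ge\frac1{49\bb\,p_2\log(1/p_2)}\ge\frac1{98\bb\,r\log(1/r)},
\]
and (c) follows.

(d) Let $\beta\ge\beta_c$. By \eqref{eq:GQ}, \eqref{eq:Qlow1} with $s=1/2$, and \eqref{eq:K},
every $m\in\cM$ satisfies
\[
\cP_m(\rho^2)=G(\rho)\ge\rho Q(\rho)\ge2\rho^{3/2}\sqrt L-C\rho^{3/2}.
\]
Take the infimum over $m$ and let $\beta\to\infty$. \qed

\section{Bounds on nearly optimal order parameters}\label{sec:rigid}
In this section we prove Theorem~\ref{thm:slope}. Let $a_0=(\log2)/L$, so that $\rho^{a_0}=1/2$,
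and assume that $a_0\le1/2$. For $m\in\cM$, $a\ge a_0$ and $s\in[0,1]$ define
\[
\chi(a)=\frac{\bb}{L}Q(\rho^a)-a-b^2,\qquad D(s)=\frac{\bb}{L}K(s)-b^2(1-2s).
\]
The function $D$ measures how far $m$ is from the constant $\bb$, and $\chi$ measures how far the
quantile function is from a line. By \eqref{eq:concave}, $\chi$ is concave. By \eqref{eq:K},
\begin{equation}\label{eq:D}
D\text{ is concave},\qquad \int_0^1D(s)\,ds=0,\qquad D(1/2)\ge0 .
\end{equation}
If $\beta\le\beta_c$, then $K'\ge-2\rho\beta$ gives $D'\ge0$ almost everywhere. Hence
\begin{equation}\label{eq:Dmono}
D\text{ is nondecreasing whenever }\beta\le\beta_c .
\end{equation}

We multiply the lower bounds of Lemma~\ref{lem:Q} by $\bb/L$ and use $\bb\sqrt{\rho/L}=b$. In
\eqref{eq:Qlow1} we take $p=\rho^a$. In \eqref{eq:Qlow2} we take $p=\rho^a$ and $r=\rho^{a'}$ with
$a'=\max\{2b^2,a_0\}$, for which $(\sqrt{a'}-b\sqrt2)^2\le a_0$. Completing the square, we obtain
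a universal constant $C_0$ such that for $a\ge a_0$,
\begin{align}
\chi(a)&\ge D(s)-\big(\sqrt a-b\sqrt{2s}\big)^2-C_0/\sqrt L
&&\text{for all }s\in[0,1],\label{eq:A}\\
\chi(a)&\ge D(1)-C_0/\sqrt L
&&\text{if }\beta\le\beta_c\text{ and }a\ge2b^2.\label{eq:B}
\end{align}
The next lemma shows that an upper bound on $\chi$ at the single point $a=1$ makes $\chi$ nearly
flat.

\begin{lem}\label{lem:rigid}
Let $C_0/\sqrt L\le\gamma\le4^{-4}$, and suppose that $\chi(1)\le\gamma$. Then
\[
|\chi(a_2)-\chi(a_1)|\le20\gamma^{1/4}(a_2-a_1)\qquad\text{whenever }a_0\le a_1\le1\le a_2\le3/2 .
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:Dup}
D(s)\le6\sqrt\gamma\qquad\text{for all }s\in[0,1].
\end{equation}
If $2b^2\le1$, then $\beta<\beta_c$, and \eqref{eq:B} at $a=1$ gives $D(1)\le2\gamma$. So
\eqref{eq:Dup} follows from \eqref{eq:Dmono}. Otherwise let $s_*=1/(2b^2)\in[1/2,1)$. Either
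$s_*=1/2$ or $\beta<\beta_c$, so $D(s_*)\ge0$ by \eqref{eq:D} and \eqref{eq:Dmono}. By
\eqref{eq:A} at $a=1$,
\[
D(s)\le2\gamma+\big(1-\sqrt{s/s_*}\big)^2\le2\gamma+4(s-s_*)^2 .
\]
This is at most $6\gamma$ if $|s-s_*|\le\sqrt\gamma$. For any other $s$, let $s'$ be the point
between $s_*$ and $s$ at distance $\sqrt\gamma$ from $s_*$. Then $s'=\alpha s+(1-\alpha)s_*$ with
$\alpha\ge\sqrt\gamma$, and concavity gives $6\gamma\ge D(s')\ge\alpha D(s)$. This proves
\eqref{eq:Dup}.

Next we bound $D$ from below. Suppose that $s\in(0,1)$ and $D(s)<0$. Since $D$ is concave and
$D(1/2)\ge0$, we have $D\le D(s)$ on the component of $[0,1]\setminus\{s\}$ that does not contain
$1/2$. This component has length $\min\{s,1-s\}$. As $D$ has integral zero, \eqref{eq:Dup} implies
\begin{equation}\label{eq:Dlow}
D(s)\ge-\frac{6\sqrt\gamma}{\min\{s,1-s\}} ,
\end{equation}
and this is also true when $D(s)\ge0$.

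We now claim that
\begin{equation}\label{eq:chilow}
\chi(a)\ge-9\gamma^{1/4}\qquad\text{for }a\in[a_0,3/2].
\end{equation}
Put $s=a/(2b^2)$. If $s>3/4$, then $b<1$, so $\beta<\beta_c$ and $D\ge0$ on $[1/2,1]$. In this
case $\chi(a)\ge-\gamma$, by \eqref{eq:A} if $s\le1$ and by \eqref{eq:B} if $s>1$. If $s\le3/4$,
apply \eqref{eq:A} at $s'=\max\{s,\gamma^{1/4}\}$. We have $\min\{s',1-s'\}\ge\gamma^{1/4}$, so
$D(s')\ge-6\gamma^{1/4}$ by \eqref{eq:Dlow}. Also
$(\sqrt a-b\sqrt{2s'})^2=2b^2(\sqrt s-\sqrt{s'})^2\le2\gamma^{1/4}$. This proves
\eqref{eq:chilow}.

Finally, the slope of a chord of a concave function decreases when either endpoint moves to the
right. For $a_1<a_2$ as in the statement, \eqref{eq:chilow} and $\chi(1)\le\gamma$ give
\[
-20\gamma^{1/4}\le\frac{\chi(3/2)-\chi(1)}{1/2}\le\frac{\chi(a_2)-\chi(a_1)}{a_2-a_1}
\le\frac{\chi(1)-\chi(a_0)}{1-a_0}\le20\gamma^{1/4}.\qedhere
\]
\end{proof}

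\begin{proof}[Proof of Theorem~\ref{thm:slope}]
Let $\delta\le4^{-4}/5$ be a constant to be chosen, put $\gamma=5\delta$, and take $\rho$ small in
terms of $\delta$. Let $\cM_\gamma$ be the set of $m\in\cM$ with $\chi(1)\le\gamma$. This set does
not depend on $q$.

Let $q\in[\rho^2,\delta\rho]$, so that
\[
\rho^{3/2}\le p_2\le\rho\le p_1\le\delta .
\]
Suppose that $\cP_m(q)\le P_*$. Since $Q$ is decreasing and $G\ge0$, \eqref{eq:GQ} gives
\[
(\rho-q)Q(\rho)\le(\rho-q)Q(p_2)\le(1-\rho)G(p_2)\le P_* .
\]
Consequently,
\[
\chi(1)\le\frac{1+b^2+2/L}{1-\delta}-1-b^2\le4\delta+\frac2L\le\gamma .
\]
By \eqref{eq:trial}, it follows that
\begin{equation}\label{eq:restricted}
F_\beta(q)=\inf_{m\in\cM_\gamma}\cP_m(q)\qquad\text{for all }q\in[\rho^2,\delta\rho].
\end{equation}

Now take any $m\in\cM_\gamma$ and $q\in[\rho^2,\delta\rho]$, and write $p_i=\rho^{a_i}$. Then
$a_0\le a_1\le1\le a_2\le3/2$, and by \eqref{eq:deriv},
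\[
-\bb\,\cP_m'(q)=L\big(a_2-a_1+\chi(a_2)-\chi(a_1)\big).
\]
By Lemma~\ref{lem:rigid}, the right side equals $L(a_2-a_1)=\log(p_1/p_2)$ up to a relative error
of at most $20\gamma^{1/4}$. Furthermore,
\[
0\le\log\frac{p_1}{p_2}-\log\frac q{\rho^2}=\log\frac{1-\rho}{1-p_1}\le\frac{p_1-\rho}{1-p_1}
\le\frac{p_1}{1-p_1}\log\frac{p_1}{\rho}\le2\delta\log\frac q{\rho^2}.
\]
If $\delta$ is small enough in terms of $\theta$, we conclude that
\[
\frac{1-\theta}{\bb}\log\frac q{\rho^2}\le-\cP_m'(q)\le\frac{1+\theta}{\bb}\log\frac q{\rho^2}.
\]
Integrating from $t\rho^2$ to $t'\rho^2$ gives the inequalities of the theorem with $\cP_m$ in
place of $F_\beta$. They hold for every $m\in\cM_\gamma$, so by \eqref{eq:restricted} they hold for
$F_\beta$. None of the constants depends on $\beta$.
\end{proof}

\appendix
\section{Log-concavity and comparison for the Parisi PDE}\label{app:pde}
Here we prove Lemma~\ref{lem:pde}. We write derivatives as subscripts. Suppose that $m\equiv c$ on
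$[s,t)$, and let $Y=x+2\sqrt{t-s}\,Z$. Let $\widetilde\E$ denote expectation under the law tilted
by $e^{cu(t,Y)}$. Differentiating \eqref{eq:CH} gives
\[
u_x(s,x)=\widetilde\E\,u_x(t,Y),\qquad
u_{xx}(s,x)=\widetilde\E\,u_{xx}(t,Y)+c\,\widetilde{\operatorname{Var}}\,u_x(t,Y).
\]
By backward induction over the steps of $m$, the function $u$ is smooth in $x$, $0<u_x<1$, and
$u_{xx}$ is positive and bounded.

\begin{proof}[Proof of (ii)]
We show by backward induction that, at the left endpoint $s$ of each step of $m$, with value $c$,
the function
\[
\log u_x(s,\cdot)+c\,u(s,\cdot)
\]
is concave. At time $\rho$ the corresponding statement holds with $c=\beta$, because
$\log f'(x)+\beta f(x)=\beta x$.

Consider a step $[s,t)$ with value $c$, and suppose that $\log u_x(t,\cdot)+c'u(t,\cdot)$ is
concave, where $c'$ is the value of the next step, or $\beta$ if $t=\rho$. Since $m$ is
nondecreasing and bounded by $\beta$, we have $c'\ge c$. Since $u(t,\cdot)$ is convex,
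$\log u_x(t,\cdot)+cu(t,\cdot)$ is also concave. The formula for $u_x$ can be written as
\[
u_x(s,x)\,e^{cu(s,x)}=\E\big[u_x(t,Y)\,e^{cu(t,Y)}\big].
\]
The right side is the convolution of a log-concave function with a Gaussian density. By
Pr\'ekopa's theorem \cite{Pre}, which states that marginals of log-concave functions are
log-concave, it is log-concave in $x$. This completes the induction. At $s=0$, subtracting the
convex function $cu(0,\cdot)$ shows that $\log u_x(0,\cdot)$ is concave.
\end{proof}

\begin{proof}[Proof of (iii)]
Jensen's inequality in \eqref{eq:CH} gives $u(0,x)\ge\E u(t,x+2\sqrt t\,Z)$ for all $t$. With
$t=\rho$ this is the second lower bound. The recursion \eqref{eq:CH} is monotone in the terminal
condition, and $f(x)\ge\max\{0,x\}$. The terminal conditions $0$ and $x$ give the solutions $0$
and $x+2M(t)$. Hence $u(t,x)\ge(x+2M(t))_+$, and the first lower bound follows.

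For the upper bound, let $\tilde u(t,x)=\E f(x+2M(t)+2\sqrt{\rho-t}\,Z)$. Then
$0\le\tilde u_x\le1$ and $\tilde u_t+2\tilde u_{xx}+2m\tilde u_x=0$. The difference
$\psi=u-\tilde u$ vanishes at time $\rho$ and satisfies
\[
\psi_t+2\psi_{xx}+2m(u_x+\tilde u_x)\psi_x=2m\,\tilde u_x(1-\tilde u_x)\ge0 .
\]
Let $X$ solve $dX_t=2m(t)(u_x+\tilde u_x)(t,X_t)\,dt+2\,dB_t$ with $X_0=x$, where $B$ is a standard
Brownian motion. The drift is bounded and Lipschitz in space, and $\psi_x$ is bounded. By It\^o's
formula, $\psi(t,X_t)$ is a submartingale. Thus $\psi(0,x)\le\E\psi(\rho,X_\rho)=0$.
\end{proof}

\begin{proof}[Proof of (i)]
Since $f(-x)+x=f(x)$, a direct computation shows that
\[
\hat u(t,x)=u(t,-x-4M(t))+x+2M(t)
\]
also solves \eqref{eq:pde}. The argument just given, applied to $u-\hat u$ and with right side
zero, shows that $\hat u=u$. Differentiating this identity at $t=0$ gives the stated symmetry. By
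(iii), the convex function $u(0,\cdot)$ tends to zero at $-\infty$, and hence so does
$u_x(0,\cdot)$. By the symmetry, $u_x(0,x)\to1$ as $x\to\infty$.
\end{proof}

\end{document}
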